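\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\hf}{\widehat f}

\begin{document}

\title{Optimal Sequential Sampling of Multivariate Monotone Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the minimax risk of estimating a bounded monotone function of
$d\ge2$ variables when the design points may be chosen sequentially. For
Gaussian noise of fixed variance and the $p$-th power of the $L^p$ norm as
loss, it has exact order $n^{-\min\{p/(d+2),\,1/(d-1)\}}$, and one procedure
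attains this order for all $p$. Thus the rate $n^{-1/d}$ of multivariate
isotonic regression can be beaten in every dimension $d\ge3$. For exact
evaluations we also give a procedure that is optimal for each individual
function up to a power of a logarithm, and show that this power must grow
linearly with $d$.
\end{abstract}

\section{Introduction}

Response surfaces that increase in each variable arise in dose-response
studies, reliability and simulation experiments. When the design is a
lattice or a uniform random sample of size $n$, the minimax squared error
for estimating such a surface is $n^{-1/d}$ up to logarithmic factors; see
Chatterjee, Guntuboyina and Sen \cite{CGS} for $d=2$, and Han, Wang,
Chatterjee and Samworth \cite{HWCS} for general $d$. Deng and Zhang
\cite{DZ} removed the logarithm for $d\ge3$ and treated other $L^p$ losses.
For $d\ge3$ this rate is slower than the rate $n^{-2/(d+2)}$ for Lipschitz
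functions. In many applications, however, each input can be chosen after
seeing the earlier outputs. It is natural to ask whether the slow rate
persists in that case, and if not, what replaces it. To our knowledge this
question has been open, and we answer it here.

Throughout, $d\ge2$, points of $\RR^d$ are ordered coordinatewise, and
$\cM_d$ is the class of non-decreasing Borel functions from $[0,1]^d$ to
$[0,1]$. We observe
$$
Y_i=f(X_i)+\sigma\xi_i,\qquad 1\le i\le n,
$$
where $f\in\cM_d$, the noise level $\sigma\ge0$ is known, and the $\xi_i$
are independent standard normal variables. A {\sl procedure} chooses each
$X_i$ as a measurable function of the earlier observations and an
independent random seed, and then returns an estimator $\hf$. It is
{\sl non-adaptive} if the $X_i$ depend on the seed only. Let
$$
R_p(n,\sigma)=\inf\ \sup_{f\in\cM_d}E\|\hf-f\|_p^p ,
$$
where the infimum runs over all procedures with at most $n$ observations.
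Put
\begin{equation}\label{rs}
v=\max\{1,\sigma^2\},\qquad
r_n=\max\Big\{n^{-\frac1d},\Big(\frac{\sigma^2}{n}\Big)^{\frac1{d+2}}\Big\},
\qquad
s_n=\Big(\frac vn\Big)^{\frac1{d-1}} .
\end{equation}

\begin{theorem}\label{main}
Let $1\le p<\infty$. There are $c_1,c_2>0$, depending only on $d$ and $p$,
such that for all $\sigma\ge0$ and $n\ge v$,
$$
c_1(r_n^p+s_n)\le R_p(n,\sigma)\le c_2(r_n^p+s_n).
$$
The upper bound is attained by a procedure that does not depend on $p$.
Every non-adaptive procedure has maximal risk at least $c_1(v/n)^{1/d}$.
\end{theorem}

\begin{remark}
For fixed $\sigma>0$ the risk has order $n^{-\min\{p/(d+2),1/(d-1)\}}$, with
no logarithmic factor even where the two exponents meet. Sequential sampling
therefore gains a power of $n$ over every non-adaptive design when
$p>1+2/d$. In particular,
$$
R_2(n,\sigma)\asymp
\begin{cases} n^{-2/(d+2)}, & d\le4,\\ n^{-1/(d-1)}, & d\ge4.\end{cases}
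$$
So up to dimension four, monotone functions with arbitrary discontinuities
can be estimated at the Lipschitz rate.
\end{remark}

Gains from sequential design are known for classes with a different
structure. Korostelev \cite{Kor} obtained them for boundary fragments, and
Bull \cite{Bull} for certain spatially inhomogeneous functions of one
variable. Castro, Willett and Nowak \cite{CWN} showed that there is no gain
on H\"older classes. For piecewise constant functions they proved the lower
bound $n^{-1/(d-1)}$, and approached it under a condition excluding cusps.
These results do not cover $\cM_d$, whose members need not be piecewise
constant or piecewise smooth. For exact evaluations, the integration of
monotone functions was studied by Novak \cite{Nov} and Papageorgiou
\cite{Pap}.

Our proof of Theorem \ref{main} uses two devices from the entropy estimates
of Gao and Wellner \cite{GW}: their two families of test functions, and
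dyadic subdivision with oscillation thresholds that grow geometrically.
When $\sigma=0$ and $(d-1)p\ne d$, their partition already yields our upper
bound for the given $p$. They count the subdivided cubes one level at a
time. We use instead a single inequality over all levels (Lemma
\ref{count}), akin to the weak type estimates for functions of bounded
variation in \cite{CDDD}. This inequality is what lets one procedure serve
for all $p$ without logarithmic loss.

Particular functions can be far easier than the worst case. For $d=1$ and
exact evaluations, Gaillard, Gerchinovitz and de Montbrun \cite{GGM}
characterized, up to logarithms, the number of evaluations needed on each
$f$. Our second result extends this to several variables. Let $\sigma=0$,
and let $\|\cdot\|$ be the norm of $L^p(\mu)$, where $\mu$ is a known Borel
probability measure on $[0,1]^d$. For a finite set $S\subset[0,1]^d$ define
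$$
L_S(x)=\max\{f(y):y\in S,\ y\le x\},\qquad
U_S(x)=\min\{f(y):y\in S,\ y\ge x\},
$$
with $\max\emptyset=0$ and $\min\emptyset=1$, and let
$$
\kappa(f,\eps)=\min\{|S|:\ \|U_S-L_S\|\le2\eps\}.
$$
Call a deterministic procedure with a stopping rule {\sl $\eps$-reliable}
if, for every $f\in\cM_d$ on which it stops, $\|\hf-f\|\le\eps$. The
functions $L_S$ and $U_S$ lie in $\cM_d$ and agree with $f$ on $S$. Hence an
$\eps$-reliable procedure can stop after evaluating $f$ on $S$ only if
$\|U_S-L_S\|\le2\eps$. It thus needs at least $\kappa(f,\eps)$ evaluations,
even if it was designed with this particular $f$ in mind.

\begin{theorem}\label{instance}
Let $1\le p<\infty$.

(i) For every $\mu$, $0<\eps<1/2$ and $0<\gamma\le1$, there is a
$(1+\gamma)\eps$-reliable procedure which, on every $f\in\cM_d$ with
$\kappa=\kappa(f,\eps)<\infty$, stops after at most
$$
C\,\kappa\,[\log(\kappa/\eps)]^{2d}\log(1/\eps)
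$$
evaluations. The constant $C$ depends only on $d$, $p$ and $\gamma$.

(ii) For $d\ge4$ there is a measure $\mu$ with the following property. Let
$0<\eps\le1/8$ and let $K$ be large. Then for every $\frac14$-reliable
procedure there is an $f\in\cM_d$ with $\kappa(f,\eps)\le K$ on which the
procedure makes at least
$$
c\,K\,(\log K/\log\log K)^{\lfloor d/2\rfloor-1}
$$
evaluations. The constant $c>0$ depends only on $d$, $p$ and $\eps$.
\end{theorem}

Thus the best power of the logarithm is of order $d$. We have not determined
its exact value.

We prove the lower bounds of Theorem \ref{main} in Section 2, by testing the
value of $f$ on many small cubes. Section 3 constructs the optimal procedure
and estimates its error and its cost. Theorem \ref{instance} is proved in
Section 4, where cubes are replaced by dyadic boxes of all shapes.

\section{Lower bound}

Both lower bounds of Theorem \ref{main} are contained in

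\begin{proposition}\label{lower}
For $n\ge v$ we have $R_p(n,\sigma)\ge c_1(r_n^p+s_n)$, and every
non-adaptive procedure has maximal risk at least $c_1(v/n)^{1/d}$.
\end{proposition}

\begin{proof}
For an integer $m\ge2$, partition $[0,1]^d$ in the usual way into cubes
$Q_k$ of side $1/m$, indexed by $k\in\{0,\dots,m-1\}^d$. Write
$|k|=k_1+\dots+k_d$.

We begin with a version of Assouad's argument. Let $\Gamma$ be a set of $H$
indices, let $a>0$, and suppose that
$$
f_\theta=f_0+a\sum_{k\in\Gamma}\theta_k1_{Q_k}\in\cM_d
\qquad\text{for all }\theta\in\{0,1\}^\Gamma .
$$
Give $\theta$ the uniform distribution. Let $N_k$ be the number of design
points in $Q_k$, and put $\Lambda=\max\{1,\sigma^2/a^2\}$. We claim that
\begin{equation}\label{assouad}
\sum_{k\in\Gamma}EN_k\le\frac{H\Lambda}8
\quad\Longrightarrow\quad
E\|\hf-f_\theta\|_p^p\ge\frac18\Big(\frac a2\Big)^pHm^{-d}.
\end{equation}

Under the hypothesis, $EN_k\le\Lambda/4$ for at least $H/2$ indices $k$.
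Fix one of them. Let $P_0$ and $P_1$ be the laws of the seed, the data and
the other coordinates of $\theta$, given $\theta_k=0$ and $\theta_k=1$.
Then $E_0N_k\le2EN_k\le\Lambda/2$. The two experiments can be coupled to
agree until $Q_k$ is first sampled, so their total variation distance is at
most $E_0N_k$. If $\sigma>0$, their Kullback--Leibler divergence is
$a^2E_0N_k/(2\sigma^2)$. We use the first bound when $\Lambda=1$, and
Pinsker's inequality otherwise. In both cases the total variation distance
is at most $1/2$.

Let $\Omega$ be the event that $\int_{Q_k}|\hf-f_0|^p\ge(a/2)^pm^{-d}$.
Outside $\Omega$, Minkowski's inequality gives
$\int_{Q_k}|\hf-f_0-a|^p\ge(a/2)^pm^{-d}$. Therefore
$$
E\int_{Q_k}|\hf-f_\theta|^p
\ge\Big(\frac a2\Big)^pm^{-d}\,\frac{P_0(\Omega)+P_1(\Omega^c)}2
\ge\frac14\Big(\frac a2\Big)^pm^{-d}.
$$
Summing over $k$ proves (\ref{assouad}).

First let $\Gamma$ contain all indices, with $a=1/(dm)$ and $f_0=a|k|$ on
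$Q_k$. If $k\le k'$ and $k\ne k'$, then $|k|+1\le|k'|$, so each $f_\theta$
lies in $\cM_d$. Take $m=\lceil8/r_n\rceil$. Then
$8n\le m^d\max\{1,\sigma^2m^2\}\le H\Lambda$, and (\ref{assouad}) gives
$R_p(n,\sigma)\ge c\,r_n^p$.

Next let $\Gamma_l=\{k:|k|=l\}$ and $H_l=|\Gamma_l|$. Take $a=1$, and let
$f_0$ be the indicator of the union of the cubes with $|k|>l$. Since
$\Gamma_l$ is an antichain, again $f_\theta\in\cM_d$, and now $\Lambda=v$.
There are at most $dm$ values of $l$, so one of them has
$H_l\ge m^{d-1}/d$. For $m=\lceil8d/s_n\rceil$ we get $8n\le H_lv$, and
(\ref{assouad}) gives $R_p(n,\sigma)\ge2^{-p}/(8dm)\ge c\,s_n$.

Finally, suppose that the procedure is non-adaptive, and take
$m=\lceil16(n/v)^{1/d}\rceil$. The expected number $n_l$ of design points in
the cubes of $\Gamma_l$ does not depend on $f$. The layers with
$H_l\ge m^{d-1}/(2d)$ together contain at least $m^d/2$ cubes. Hence one of
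them satisfies $n_l\le2nH_lm^{-d}\le H_lv/8$. Applied to this layer,
(\ref{assouad}) bounds the maximal risk below by
$2^{-p}/(16dm)\ge c\,(v/n)^{1/d}$.
\end{proof}

\section{Upper bound}

The remaining part of Theorem \ref{main} is

\begin{proposition}\label{upper}
For $n\ge v$ there is a procedure, depending only on $d$, $n$ and $\sigma$,
that makes at most $n$ observations and satisfies
$$
\sup_{f\in\cM_d}E\|\hf-f\|_p^p\le c_2(r_n^p+s_n)
\qquad\text{for every }1\le p<\infty .
$$
\end{proposition}

In this section $C$ denotes constants depending only on $d$ and $p$.

\subsection{Construction}

Fix a real number $\nu\ge v$, which will later be a constant multiple of
$n$. Define $r_\nu$ and $s_\nu$ by (\ref{rs}). For $j\ge0$ let
$$
\tau_j=\max\Big\{\frac{2^{j(d-1)}}\nu,\
\Big(\frac{\sigma^22^{j(d-1)}}\nu\Big)^{1/3}\Big\},
\qquad w_j=2^{-j(d-1)}\tau_j .
$$
Then $\tau_0\le1$ and
\begin{equation}\label{ratio}
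2^{1/3}\le\tau_{j+1}/\tau_j\le2^{d-1}.
\end{equation}
In particular $w_j$ is non-increasing. Let $j_0$ be the least $j$ with
$\tau_j\ge2^{-j}$, and $J$ the least $j$ with $\tau_j\ge1$. Clearly
$j_0\le J$. These two conditions are equivalent to $2^{-j}\le r_\nu$ and
$2^{-j}\le s_\nu$, respectively. Together with (\ref{ratio}) and the
minimality of $j_0$ and $J$, this gives
\begin{equation}\label{ends}
2^{-j_0}\le r_\nu,\qquad 2^{-J}\le s_\nu,\qquad
\tau_{j_0}\le2^{d-j_0},\qquad \tau_J\le2^{d-1}.
\end{equation}
Put $A=2^{d+3}$ and $t_j=\max\{1,\lceil A\sigma^2\tau_j^{-2}\rceil\}$. The
definition of $\tau_j$ gives $\nu w_j\ge1$ and
$\nu w_j\ge\sigma^2\tau_j^{-2}$. Hence
\begin{equation}\label{tj}
t_j\le(1+A)\nu w_j .
\end{equation}

A cube of level $j$ is a half-open dyadic cube $Q\subset[0,1)^d$ of side
$2^{-j}$. Let $a(Q)$ and $b(Q)$ be the least and the greatest point of its
closure, and let
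$$
\omega(Q)=f(b(Q))-f(a(Q)).
$$
To {\sl visit} $Q$ means to take $t_j$ new observations at each of these two
points. The two sample means are
$$
y_Q=f(a(Q))+\zeta_Q,\qquad y_Q'=f(b(Q))+\zeta_Q',
$$
where $\zeta_Q$ and $\zeta_Q'$ are independent centered normal variables
with variance at most $\tau_j^2/A$.

We first visit all cubes of level $j_0$, and then proceed level by level. A
visited cube $Q$ of level $j$ is {\sl split} if $j<J$ and
$y_Q'-y_Q>2\tau_j$. In that case its $2^d$ children are visited. Otherwise
$Q$ is {\sl kept}, and we set $\widetilde f=y_Q$ on $Q$. The kept cubes
partition $[0,1)^d$, so $\widetilde f$ is defined almost everywhere.

Let $V_j$ be the number of visited cubes of level $j$. We shall control both
the error and the cost through the single quantity
$$
W=\sum_{j=j_0}^Jw_jV_j .
$$

\subsection{Bound for the number of rough cubes}

Call a cube $Q$ of level $j$ {\sl rough} if $\omega(Q)>\tau_j$, and let
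$b_j$ be the number of such cubes. These numbers depend only on $f$.

\begin{lemma}\label{count}
For every $f\in\cM_d$,
$$
\sum_{j=j_0}^Jw_jb_j\le B,\qquad\text{where }B=45\cdot2^{d-1}.
$$
\end{lemma}

\begin{proof}
We first treat a non-decreasing function $g:\RR\to[0,1]$. For a dyadic
interval $I=[u,u+2^{-j}]$, put $\tau(I)=\tau_j$ and
$I^*=[g(u),g(u+2^{-j}))$. Let $\mathcal I$ be the family of dyadic intervals
with $j_0\le j\le J$ and $|I^*|>\tau(I)/3$. Then
$$
\sum_{I\in\mathcal I}\tau(I)
=\int_0^1\sum_{I\in\mathcal I:\ y\in I^*}\frac{\tau(I)}{|I^*|}\,dy .
$$
If two intervals have disjoint interiors, the corresponding sets $I^*$ are
disjoint. So for fixed $y$, the intervals in the inner sum are nested, with
at most one of each length. Let $I_0$ be the shortest. If $I$ is $2^i$ times
as long as $I_0$, then $|I^*|\ge|I_0^*|$, and
$\tau(I)\le2^{-i/3}\tau(I_0)$ by (\ref{ratio}). Hence
$\tau(I)/|I^*|\le3\cdot2^{-i/3}$. Since $\sum_{i\ge0}2^{-i/3}<5$, we obtain
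\begin{equation}\label{oned}
\sum_{I\in\mathcal I}\tau(I)\le15 .
\end{equation}

Now extend $f$ to a non-decreasing function on $\RR^d$ by composing it with
the nearest point projection onto $[0,1]^d$. Let $\one=(1,\dots,1)$. Each
$x\in[0,1)^d$ can be written uniquely as $z+t\one$, with
$z\in(-1,1)^{d-1}\times\{0\}$ and $t\in[0,1)$. This change of variables
preserves volume. The function $g_z(t)=f(z+t\one)$ is non-decreasing. Let
$n_j(z)$ be the number of intervals of length $h=2^{-j}$ in its family
$\mathcal I$.

Suppose that $x=z+t\one$ lies in a rough cube $Q$ of level $j$. Then
$x-h\one\le a(Q)$ and $x+h\one\ge b(Q)$, so
$$
g_z(t+h)-g_z(t-h)>\tau_j .
$$
The interval $[t-h,t+h]$ is covered by a dyadic interval of length $h$
containing $t$ and its two neighbors. One of these three must belong to
$\mathcal I$. For fixed $z$, the set of such $t$ therefore has measure at
most $3h\,n_j(z)$. Integrating in $z$ gives $b_jh^d\le3h\int n_j(z)\,dz$,
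that is,
$$
w_jb_j\le3\int\tau_jn_j(z)\,dz .
$$
We sum over $j$ and apply (\ref{oned}) to each $g_z$. The domain of $z$ has
measure $2^{d-1}$, and the lemma follows.
\end{proof}

\subsection{Bounds for $W$}

Let $F_j$ be the number of cubes of level $j$ that are split although they
are not rough, and let $Z=\sum_jw_jF_j$. We have
$V_{j+1}\le2^d(b_j+F_j)$, and $w_{j_0}V_{j_0}=2^{j_0}\tau_{j_0}\le2^d$ by
(\ref{ends}). Since $w_j$ is non-increasing, Lemma \ref{count} gives
\begin{equation}\label{rec}
W\le2^d(1+B+Z).
\end{equation}

A visited cube $Q$ that is not rough can be split only if
$\zeta_Q'-\zeta_Q>\tau_j$. By Chebyshev's inequality, the conditional
probability of this event given the earlier visits is at most
$$
\delta=2/A=2^{-d-2}.
$$
Hence $EZ\le\delta\,EW$. As $W$ is bounded, (\ref{rec}) implies
\begin{equation}\label{EW}
EW\le W_0,\qquad\text{where }W_0=2^{d+1}(2+B).
\end{equation}

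We also need a tail bound. Let $\lambda=1/w_{j_0}$. Then $\lambda w_j\le1$
for $j\ge j_0$, and $\lambda\ge2^{(j_0-1)d}$ by (\ref{ends}). For a visited
cube of level $j$, let $\chi$ be the indicator that it is counted in $F_j$.
Since $e^u-1\le2u$ on $[0,1]$,
$$
E\big[e^{\lambda w_j\chi}\,\big|\,\text{earlier visits}\big]
\le1+\delta(e^{\lambda w_j}-1)\le e^{2\delta\lambda w_j}.
$$
Applying this to the visits in succession, of which there are boundedly
many, we get $E\exp\{\lambda(Z-2\delta W)\}\le1$. So $Z\le2\delta W+1$
outside an event of probability at most $e^{-\lambda}$. When this inequality
holds, (\ref{rec}) gives $W\le2^d(2+B)+W/2$, that is, $W\le W_0$. Therefore
\begin{equation}\label{tail}
P(W>W_0)\le e^{-\lambda}\le C\lambda^{-p/d}\le C2^{-j_0p}\le Cr_\nu^p .
\end{equation}

\subsection{Bound for $\|\widetilde f-f\|_p$}

Let $Q$ be a kept cube of level $j$. If $j<J$, then $y_Q'-y_Q\le2\tau_j$,
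and so
$$
\omega(Q)\le2\tau_j+|\zeta_Q|+|\zeta_Q'| .
$$
This also holds for $j=J$, because $\omega(Q)\le1\le\tau_J$. By
monotonicity, at every point of $Q$,
$$
|\widetilde f-f|\le\omega(Q)+|\zeta_Q|\le2\tau_j+2|\zeta_Q|+|\zeta_Q'| .
$$
The right side is defined for every visited cube, whether kept or not. Its
conditional $p$-th moment given the earlier visits is at most $C\tau_j^p$.
Summing over all visited cubes,
$$
E\|\widetilde f-f\|_p^p
\le C\sum_{j=j_0}^J2^{-jd}\tau_j^p\,EV_j
\le C\,EW\max_{j_0\le j\le J}2^{-j}\tau_j^{p-1}.
$$
The sequence $2^{-j}\tau_j^{p-1}$ is the larger of two geometric sequences,
so its maximum is attained at $j_0$ or at $J$. By (\ref{ends}) and
(\ref{EW}), we conclude that
\begin{equation}\label{err}
E\|\widetilde f-f\|_p^p\le C(2^{-j_0p}+2^{-J})\le C(r_\nu^p+s_\nu).
\end{equation}

\subsection{Proof of Proposition \ref{upper}}

Take $\nu=n/(2(1+A)W_0)$. If $\nu<v$, then $s_n$ is bounded below by a
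positive constant depending only on $d$, and $\hf=0$ suffices.

Otherwise run the construction above. If it calls for more than $n$
observations, stop and return $\hf=0$. If it does not, return
$\hf=\widetilde f$. By (\ref{tj}), the number of observations it calls for
is
$$
2\sum_jt_jV_j\le2(1+A)\nu W=nW/W_0 .
$$
So it is interrupted only when $W>W_0$, and the loss is then at most $1$.
Combining (\ref{tail}) and (\ref{err}),
$$
E\|\hf-f\|_p^p\le E\|\widetilde f-f\|_p^p+P(W>W_0)\le C(r_n^p+s_n).
$$
No step of the procedure involves $p$. This proves the proposition, and with
it Theorem \ref{main}. \qed

\begin{remark}
Normality entered this section only through the moments of the sample means.
Proposition \ref{upper} therefore holds for errors that are, conditionally
on the past and the design point, centered and sub-Gaussian with parameter
$\sigma$. This includes binary responses with success probability $f(X_i)$.
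\end{remark}

\section{Bounds for individual functions}

We now take $\sigma=0$ and prove Theorem \ref{instance}. Cubes are not
suitable here. For instance, if $f$ is the indicator of $\{x_1\ge1/3\}$ and
$\mu$ is Lebesgue measure, then $\kappa(f,\eps)\le2$, while subdivision into
cubes takes a power of $1/\eps$ evaluations. We use instead the
decomposition of an orthant into dyadic boxes that underlies range trees
\cite{Ben}. Abo Khamis, Ngo, R\'e and Rudra \cite{ANRR} used the same
decomposition to compete with optimal certificates in the evaluation of
database joins.

\subsection{Proof of Theorem \ref{instance}(i)}

Put $\eta=2\eps$. We describe a routine with an integer parameter $M\ge1$.
Whenever $\kappa(f,\eps)\le M$, it will produce a set $S$ with
$\|U_S-L_S\|\le(1+\gamma)\eta$. Let $\ell\ge2$ be the least integer such
that
$$
Md\,2^{2-\ell}\le(\gamma\eta/16)^p,
$$
and let $\theta=(\gamma/16)^p/(M\ell^d)$. Note that
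$\ell\le C\log(M/\eps)$.

On each coordinate axis, mark the points $0$ and $1$ and the quantiles of
the marginal of $\mu$ at the multiples of $2^{2-\ell}$ in $(0,1)$. Each open
gap between consecutive marked points has marginal measure at most
$2^{2-\ell}$. The marked points and the gaps partition $[0,1]$ into at most
$2^\ell$ sets. Number these sets from left to right starting at $0$, adding
empty sets at the end to make $2^\ell$ in all. A {\sl block} is the union of
the sets numbered $u2^i,\dots,(u+1)2^i-1$, where $0\le i\le\ell$ and
$0\le u<2^{\ell-i}$. A {\sl box} is a non-empty product of $d$ blocks, one
from each axis. Its two {\sl corners} are its coordinatewise infimum and
supremum.

Boxes have the following two properties.

(a) They fall into $(\ell+1)^d$ families, each of which partitions
$[0,1]^d$.

(b) For each $y$, the orthant $\{x\in[0,1]^d:x\ge y\}$ is the union of at
most $\ell^d$ boxes, whose lower corners are all $\ge y$, and a set of
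measure at most $d\,2^{2-\ell}$. The symmetric statement holds for
$\{x\le y\}$.

To see (b), round each $y_i$ up to a marked point $y_i'$. The interval
$[y_i,y_i')$ lies in a gap, and $[y_i',1]$ is a union of at most $\ell$
blocks.

The routine starts from $S=\emptyset$ and proceeds in rounds. In a round,
let $G=U_S-L_S$ and $g=\|G\|$. Call a box $R$ {\sl heavy} if
$$
\int_RG^p\,d\mu>\theta g^p .
$$
Evaluate $f$ at both corners of every heavy box, and add these points to
$S$. Denote the enlarged set by $S'$. By (a), a round takes at most
$2(\ell+1)^d/\theta$ evaluations.

Suppose that $T$ is a set with $|T|\le M$ and $\|U_T-L_T\|\le\eta$. Apply
(b) to each $y\in T$. If $L_T(x)>L_{S'}(x)$, there is a point $y\in T$ with
$y\le x$ and $f(y)>L_{S'}(x)$. Then $x$ cannot lie in a heavy box of the
decomposition of $\{x\ge y\}$. Indeed, the lower corner $a$ of such a box
would belong to $S'$ and satisfy $y\le a\le x$, giving
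$L_{S'}(x)\ge f(a)\ge f(y)$.

Hence $(L_T-L_{S'})_+$ vanishes outside the union of at most $M\ell^d$ boxes
that are not heavy and a set of measure at most $Md\,2^{2-\ell}$. Moreover,
$(L_T-L_{S'})_+\le f-L_S\le G\le1$. It follows that
$$
\|(L_T-L_{S'})_+\|^p\le Md\,2^{2-\ell}+M\ell^d\theta g^p
\le(\gamma/16)^p(\eta^p+g^p).
$$
The same bound holds for $(U_{S'}-U_T)_+$. Since
$$
0\le U_{S'}-L_{S'}\le(U_{S'}-U_T)_++(U_T-L_T)+(L_T-L_{S'})_+ ,
$$
the new value $g'=\|U_{S'}-L_{S'}\|$ satisfies
$$
g'\le\eta+\frac\gamma8(\eta+g).
$$
Let $g_*=(1+\gamma/2)\eta$. Then $\eta+\frac\gamma8(\eta+g_*)\le g_*$, and
so $(g'-g_*)_+\le(g-g_*)_+/8$. Initially $g=1$. We let the routine run for
$\lceil\log_8(2/(\gamma\eta))\rceil$ rounds, after which
$g\le(1+\gamma)\eta$. In total it makes at most
$CM[\log(M/\eps)]^{2d}\log(1/\eps)$ evaluations.

Now run the routine for $M=1,2,4,\dots$, and stop the first time that
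$\|U_S-L_S\|\le(1+\gamma)\eta$. This condition can be checked from the data.
Return $\hf=(L_S+U_S)/2$. Since $L_S\le f\le U_S$, the procedure is
$(1+\gamma)\eps$-reliable. It stops with some $M<2\kappa$, and summing the
costs over $M$ gives the stated bound. \qed

\subsection{Proof of Theorem \ref{instance}(ii)}

Let $k=\lfloor d/2\rfloor\ge2$. We use the standard encoding of rectangles
in $\RR^k$ as points of $\RR^{2k}$. To $y\in[0,1]^d$ we attach the possibly
empty rectangle
$$
\Pi(y)=\prod_{i=1}^k[y_i,\,1-y_{k+i}]\subset[0,1]^k .
$$
If $y\le y'$, then $\Pi(y')\subset\Pi(y)$. For $z\in[0,1]^k$ let
$x(z)=(z,\one-z)$, with a last coordinate $1$ appended when $d$ is odd. Then
$\Pi(x(z))=\{z\}$, and $y\le x(z)$ if and only if $z\in\Pi(y)$. Let $\mu$ be
the law of $x(z)$ for uniform $z$.

Define $\beta>1$ by $4e^{-\beta}=(2\eps)^p$, and let $m$ be the largest
integer with $4\beta2^m\le K$. Let $\cD$ be the family of closed dyadic
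rectangles in $[0,1]^k$ of volume $2^{-m}$. They have
$$
H=\binom{m+k-1}{k-1}\asymp m^{k-1}
$$
shapes, and those of any one shape tile $[0,1]^k$. Put
$t=\lceil\log_2H\rceil$. For large $K$ we have $\beta\le H$. Select each
member of $\cD$ independently with probability $\beta/H$, and define
$$
f(y)=\begin{cases}
1,&\text{if $|\Pi(y)|\le2^{-m-t}$ or $\Pi(y)$ lies in a selected rectangle,}\\
0,&\text{otherwise.}\end{cases}
$$
Then $f\in\cM_d$, and $f=U_S=1$ on the support of $\mu$ for every $S$.
Consequently
\begin{equation}\label{cover}
\|U_S-L_S\|^p=1-\Big|\bigcup_{y\in S,\ f(y)=1}\Pi(y)\Big| .
\end{equation}

The expected number of selected rectangles is $\beta2^m$, and the expected
volume that they leave uncovered is at most $e^{-\beta}$. By Markov's
inequality, with probability at least $1/2$ there are at most $K$ of them
and they leave at most $(2\eps)^p$ uncovered. Each of them has the form
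$\Pi(y)$ with $f(y)=1$. So (\ref{cover}) shows that
\begin{equation}\label{small}
P\big(\kappa(f,\eps)\le K\big)\ge1/2 .
\end{equation}

Next we show that a rectangle $\Pi$ with $|\Pi|>2^{-m-t}$ lies in at most
$t^{k-1}$ members of $\cD$. Write its sides as $2^{-l_i}$ with real $l_i$,
so that $\sum l_i<m+t$. A member of $\cD$ containing $\Pi$ has sides
$2^{-j_i}$ with integers $j_i\le l_i$ and $\sum j_i=m$. This forces
$l_i-t<j_i\le l_i$, which leaves at most $t^{k-1}$ shapes. As $\Pi$ has
positive volume, at most one rectangle of each shape contains it.

Consider the first $q$ evaluations of a procedure, or all of them if it
stops sooner. At each evaluation point $y$ with $|\Pi(y)|>2^{-m-t}$, reveal
which of the members of $\cD$ containing $\Pi(y)$ are selected. This
information determines $f(y)$. At most $qt^{k-1}$ rectangles are examined,
and each new one is selected with conditional probability $\beta/H$. The
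union in (\ref{cover}) is contained in the examined selected rectangles
together with at most $q$ rectangles of volume at most $2^{-m-t}$. Its
expected volume is therefore at most
$$
q\,2^{-m-t}+q\,t^{k-1}\frac\beta H\,2^{-m}
\le\frac{2\beta q\,t^{k-1}}{2^mH}.
$$
For $q=\lfloor2^mH/(16\beta t^{k-1})\rfloor$ this is at most $1/8$.

A $\frac14$-reliable procedure can stop only when $\|U_S-L_S\|\le1/2$. By
(\ref{cover}), the union must then have volume at least $1/2$. Hence the
procedure stops within $q$ evaluations with probability at most $1/4$. In
view of (\ref{small}), some realization of $f$ has $\kappa(f,\eps)\le K$ and
requires more than $q$ evaluations. Since
$q\asymp K(\log K/\log\log K)^{k-1}$, the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{ANRR} M. Abo Khamis, H. Q. Ngo, C. R\'e and A. Rudra (2016). Joins
via geometric resolutions: worst case and beyond. {\it ACM Trans. Database
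Syst.} {\bf 41}.

\bibitem{Ben} J. L. Bentley (1980). Multidimensional divide-and-conquer.
{\it Comm. ACM} {\bf 23}, 214--229.

\bibitem{Bull} A. D. Bull (2013). Spatially-adaptive sensing in
nonparametric regression. {\it Ann. Statist.} {\bf 41}, 41--62.

\bibitem{CWN} R. Castro, R. Willett and R. Nowak (2005). Faster rates in
regression via active learning. {\it Advances in Neural Information
Processing Systems} {\bf 18}.

\bibitem{CGS} S. Chatterjee, A. Guntuboyina and B. Sen (2018). On matrix
estimation under monotonicity constraints. {\it Bernoulli} {\bf 24},
1072--1100.

\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies and R. DeVore (2003).
Harmonic analysis of the space BV. {\it Rev. Mat. Iberoamericana} {\bf 19},
235--263.

\bibitem{DZ} H. Deng and C.-H. Zhang (2020). Isotonic regression in
multi-dimensional spaces and graphs. {\it Ann. Statist.} {\bf 48},
3672--3698.

\bibitem{GGM} P. Gaillard, S. Gerchinovitz and \'E. de Montbrun (2023).
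Adaptive approximation of monotone functions. arXiv:2309.07530.

\bibitem{GW} F. Gao and J. A. Wellner (2007). Entropy estimate for
high-dimensional monotonic functions. {\it J. Multivariate Anal.} {\bf 98},
1751--1764.

\bibitem{HWCS} Q. Han, T. Wang, S. Chatterjee and R. J. Samworth (2019).
Isotonic regression in general dimensions. {\it Ann. Statist.} {\bf 47},
2440--2471.

\bibitem{Kor} A. Korostelev (1999). On minimax rates of convergence in image
models under sequential design. {\it Statist. Probab. Lett.} {\bf 43},
369--375.

\bibitem{Nov} E. Novak (1992). Quadrature formulas for monotone functions.
{\it Proc. Amer. Math. Soc.} {\bf 115}, 59--68.

\bibitem{Pap} A. Papageorgiou (1993). Integration of monotone functions of
several variables. {\it J. Complexity} {\bf 9}, 252--268.

\end{thebibliography}

\end{document}
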